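\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\LP}{\mathscr{LP}}
\newcommand{\LY}{\mathscr{LY}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Zero-preservers: an elementary proof]{Zero-preservers on Bargmann--Fock spaces:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Br\"and\'en's characterization of
Laguerre--P\'olya preservers on weighted Bargmann--Fock spaces. It needs no
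polarization, no form of Grace's theorem, and no prior classification of
stability preservers on polynomials.
\end{abstract}

\maketitle

\section{Introduction}

P\'olya and Schur \cite{PS} showed that a single entire function decides whether
a diagonal operator preserves real-rootedness. Operators that respect zero-free
regions in several variables were later used by Lieb and Sokal \cite{LS} to
extend the theorem of Lee and Yang \cite{LY}, and Borcea and Br\"and\'en
\cite{BB} classified those that act on polynomials. Br\"and\'en \cite{Br}
carried the classification over to entire functions in weighted Bargmann--Fock
spaces. We give a new proof of his main result (Theorem~\ref{main} below) and of
its real version (Theorem~\ref{mainR}).

The proof in \cite{Br} rests on two parts of \cite{BB}. The first is the
classification in bounded degree. It is reached through multi-affine
polynomials, polarization, the Grace--Walsh--Szeg\H{o} theorem and a
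multivariate Hermite--Kakeya--Obreschkoff theorem; see also \cite{Wa}. Leake
\cite{Le} simplified this part by proving a multivariate Grace theorem
directly. The second is an extension of Sz\'asz's inequality \cite{Sz} to
several variables, which Knese \cite{Kn} reproved and sharpened by means of
determinantal representations. Here the bounded-degree theory is bypassed by
one identity, \eqref{key}, and the growth estimate is read off from
one-variable polynomials by taking finite differences (Lemma~\ref{growth}). The
only tools are Hurwitz's theorem, the open mapping theorem, Cauchy's estimate
and basic Hilbert space theory. We do not recover the bounded-degree
classification or Knese's explicit constants, neither of which is needed.

Several ingredients are borrowed. Lemma~\ref{closure} is known, and its proof
is that of \cite[Lemma~2.3]{LS}. Lemma~\ref{contract} is a variant of
\cite[Proposition~2.2]{LS}. The operator $1-\partial_j\partial_l$ is used in
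\cite{AO} to study the pairing that occurs in \eqref{key}, and the iteration of
one second-order operator is also the basis of \cite{Le}. Approximation by
Jensen polynomials is classical and is used in \cite{BB,Br}, the perturbation
in the proof of Theorem~\ref{symbol} is \cite[Lemma~3.1]{BB}, and the
one-variable step of Lemma~\ref{growth} is Sz\'asz's argument. What we believe
to be new is the use of \eqref{key} in place of the bounded-degree theory, and
the passage from one variable to several in Lemma~\ref{growth}.

\section{Laguerre--P\'olya preservers and their symbols}

Let $H$ be the open upper half-plane and $\RR_+=(0,\infty)$. A polynomial in
$n$ variables is \emph{stable} if it has no zero in $H^n$. The
\emph{Laguerre--P\'olya class} $\LP_n(\CC)$ is the closure of the set of stable
polynomials under locally uniform convergence on $\CC^n$, and $\LP_n(\RR)$ is
the set of its members with real coefficients. By Hurwitz's theorem, a nonzero
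member of $\LP_n(\CC)$ has no zero in $H^n$. In particular, a polynomial lies
in $\LP_n(\CC)$ exactly when it is stable or zero.

Let $\KK$ be $\RR$ or $\CC$. A linear operator
$T:\KK[z_1,\ldots,z_n]\to\KK[[z_1,\ldots,z_m]]$ is a \emph{Laguerre--P\'olya
preserver} if it sends every stable polynomial in its domain into $\LP_m(\KK)$.
In multi-index notation, its \emph{symbol} is the formal power series
\[
G_T(z,w)=\sum_{\eta\in\NN^n}T(z^\eta)\frac{w^\eta}{\eta!}.
\]

\begin{theorem}\label{symbol}
A linear operator $T:\CC[z_1,\ldots,z_n]\to\CC[[z_1,\ldots,z_m]]$ of rank at
least two is a Laguerre--P\'olya preserver if and only if
$G_T(z,-w)\in\LP_{m+n}(\CC)$.
\end{theorem}

We need three lemmas. The first uses the following consequence of the open
mapping theorem.
\begin{itemize}
\item[$(*)$] A holomorphic function on $H^n$ with values in a closed half-plane
bounded by a line through $0$ is either zero-free or identically zero.
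\end{itemize}

\begin{lemma}\label{closure}
The complex Laguerre--P\'olya classes are closed under taking products, setting
a variable equal to $0$, and applying $\partial_j$ or $1-t\partial_j\partial_l$
with $t>0$.
\end{lemma}

\begin{proof}
These operations are continuous, so it suffices to apply them to stable
polynomials. Products are clear, and $p(0,z_2,\ldots,z_n)$ is the limit of the
stable polynomials $p(is,z_2,\ldots,z_n)$ as $s\downarrow0$.

Let $p$ be stable and $z\in H^n$. Factoring $p$ in the variable $z_j$ expresses
$\partial_jp/p$ as a sum of terms $1/(z_j-\zeta)$ with $\Im\zeta\le0$. Hence
\begin{equation}\label{logder}
\Im(\partial_jp/p)\le0\quad\text{on }H^n,
\end{equation}
and by $(*)$ the polynomial $q=\partial_jp$ is stable or zero. If $q=0$, then
$(1-t\partial_j\partial_l)p=p$. Otherwise \eqref{logder}, applied to $p$ and to
$q$, shows that
\[
\frac{(1-t\partial_j\partial_l)p}{q}=\frac pq-t\,\frac{\partial_lq}{q}
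\]
has nonnegative imaginary part on $H^n$. Apply $(*)$ again.
\end{proof}

For $k\ge1$, define numbers $c_k(\eta)$ and the \emph{Jensen operator} $J_k$,
in any number of variables, by
\[
\prod_j\Bigl(1+\frac{x_j}{k}\Bigr)^k=\sum_\eta c_k(\eta)\frac{x^\eta}{\eta!},
\qquad
J_k\Bigl(\sum_\eta a_\eta z^\eta\Bigr)=\sum_\eta c_k(\eta)a_\eta z^\eta .
\]
Thus $c_k(\eta)=\prod_j\prod_{0\le s<\eta_j}(1-s/k)$ lies in $[0,1]$ and tends
to $1$ as $k\to\infty$, and $J_k$ turns formal power series into polynomials.

\begin{lemma}\label{contract}
If $G_T(z,-w)\in\LP_{m+n}(\CC)$ and $f\in\LP_n(\CC)$, then
$T(J_kf)\in\LP_m(\CC)$ for all $k$. In particular, $J_kf$ is stable or zero.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{key}
T(J_kf)=\prod_{j=1}^n\Bigl(1-\frac1k\,\partial_{u_j}\partial_{w_j}\Bigr)^k
\bigl[f(u)\,G_T(z,-w)\bigr]\Big|_{u=w=0},
\end{equation}
since both sides equal
$\sum_\eta c_k(\eta)\,\partial^\eta f(0)\,T(z^\eta)/\eta!$. The right-hand side
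is in $\LP_m(\CC)$ by Lemma~\ref{closure}.

For the last assertion take $T$ to be the identity. Then
$G_T(z,-w)=e^{-z\cdot w}$ is the limit of the polynomials
$\prod_j(1-z_jw_j/k)^k$, which are stable because a product of two points of
$H$ is never a positive real number.
\end{proof}

\begin{lemma}\label{growth}
Suppose that a sequence of stable polynomials in $n$ variables converges
coefficientwise to a formal power series $f=\sum_\eta a_\eta z^\eta$. Then
$f\in\LP_n(\CC)$, and there are $A,B>0$ such that
\begin{equation}\label{coef}
\eta!\,|a_\eta|^2\le AB^{|\eta|}\quad\text{for all }\eta\in\NN^n.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $f\ne0$. Choose $d$ and a cube
$V=v_0+[0,\epsilon]^n\subset\RR_+^n$ on which the homogeneous part of $f$ of
degree $d$ has no zero. After discarding finitely many of the polynomials,
their parts of degree $d$ are uniformly bounded away from zero on $V$. Let $p$
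be any of the remaining polynomials, let $h_r$ be its homogeneous part of
degree $r$, and let $v\in V$. All bounds below are independent of $p$, $v$
and $r$.

We first bound $h_r$ on $V$. The polynomial $t\mapsto p(tv)$ is stable, and by
Lemma~\ref{closure} so is its nonzero derivative
\[
g(t)=\frac{d^d}{dt^d}\,p(tv)=\sum_{r\ge d}\frac{r!}{(r-d)!}\,h_r(v)\,t^{r-d}.
\]
The numbers $g(0)$, $1/g(0)$, $g'(0)$ and $g''(0)$ are bounded. Write
$g(t)=g(0)\prod_j(1+\xi_jt)$, where $\Im\xi_j\le0$. Then
$\sum\xi_j=g'(0)/g(0)$ and $\sum\xi_j^2=(\sum\xi_j)^2-g''(0)/g(0)$ are bounded,
and hence so is
\[
\sum|\xi_j|^2=\Re\sum\xi_j^2+2\sum(\Im\xi_j)^2
\le\Bigl|\sum\xi_j^2\Bigr|+2\Bigl|\sum\xi_j\Bigr|^2 .
\]
Since $|1+x|\le\exp(\Re x+|x|^2/2)$ for $x\in\CC$, it follows that
$|g(t)|\le C_1^{1+|t|^2}$ on $\CC$. Cauchy's estimate on the circle
$|t|=\sqrt r$ gives
\[
|h_r(v)|\le C_1^{1+r}\,r^{(d-r)/2}\le C_2^{\,r}\,r^{-r/2}\qquad(r>d).
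\]

Next we recover the coefficients of $h_r$ from its values on $V$. Let
$|\eta|=r>d$ and $\delta=\epsilon/r$, and let
$\Delta_j=\partial_j+\frac{\delta}{2}\partial_j^2+\cdots$ be the forward
difference quotient with step $\delta$ in the $j$th variable. Derivatives of
order greater than $r$ annihilate $h_r$, so
$\partial^\eta p(0)=\Delta^\eta h_r(v_0)$. This is $\delta^{-r}$ times a signed
sum of $2^r$ values of $h_r$ on $V$. Therefore
\[
\frac{|\partial^\eta p(0)|^2}{\eta!}
\le\Bigl(\frac{2C_2}{\epsilon}\Bigr)^{2r}\frac{r^r}{\eta!}\le B^r,
\qquad B=en\Bigl(\frac{2C_2}{\epsilon}\Bigr)^{2},
\]
because $r^r\le e^rr!\le(en)^r\eta!$. The finitely many coefficients with
$|\eta|\le d$ are bounded as well. So \eqref{coef} holds for every $p$ with the
same constants, and hence for $f$. Finally,
$\sum_\eta R^{|\eta|}/\sqrt{\eta!}<\infty$ for all $R>0$, so by dominated
convergence the polynomials tend to $f$ locally uniformly.
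\end{proof}

\begin{proof}[Proof of Theorem \ref{symbol}]
Suppose that $G_T(z,-w)\in\LP_{m+n}(\CC)$ and that $p$ is stable. Each
$T(z^\eta)$ is entire, so $T(J_kp)\to T(p)$ locally uniformly. By
Lemma~\ref{contract}, $T(p)\in\LP_m(\CC)$.

Conversely, let $T$ be a preserver. Monomials are stable, so the range of $T$
consists of entire functions. As the rank is at least two, there is a
polynomial $q$ such that $T(q)$ is nonzero but vanishes at $(i,\ldots,i)$. Then
$T(q)\notin\LP_m(\CC)$, and by Lemma~\ref{growth} the polynomial $J_kT(q)$ is
neither stable nor zero once $k$ is large. Fix such a $k\ge\deg q$ and put
$S=J_k\circ T$. By Lemma~\ref{contract}, $S$ sends stable polynomials to stable
polynomials or zero. Define
\[
P_w(z)=\prod_{j=1}^n\Bigl(1-\frac{z_jw_j}{k}\Bigr)^k,\qquad
G_k(z,w)=S(P_w)(z)=J_k\bigl[G_T(z,-w)\bigr],
\]
where the last $J_k$ acts on all $m+n$ variables.

Let $w\in H^n$. Then $-k/w_j\in H$, so $P_w$ is stable. Moreover $q/P_w$ is a
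polynomial in the functions $1/(z_j-k/w_j)$, and so is bounded on $H^n$. Hence
$P_w+\epsilon q$ is stable for small $\epsilon>0$. If $S(P_w)$ were zero, then
$S(q)=\epsilon^{-1}S(P_w+\epsilon q)$ would be stable or zero, contrary to the
choice of $k$. Thus $S(P_w)$ is stable for every $w\in H^n$, which says that
$G_k$ is stable. Since $G_k\to G_T(z,-w)$ coefficientwise, Lemma~\ref{growth}
completes the proof.
\end{proof}

\section{Extension to weighted Bargmann--Fock spaces}

For $\beta\in\RR_+^n$, the \emph{weighted Bargmann--Fock space} $\FF_\beta$ is
the Hilbert space of series $f=\sum_\eta a_\eta z^\eta$ with
\[
\|f\|_\beta^2=\sum_\eta\frac{\eta!}{\beta^\eta}|a_\eta|^2<\infty;
\]
see \cite{Ba}. The Cauchy--Schwarz inequality gives
\begin{equation}\label{point}
|f(z)|^2\le\|f\|_\beta^2\exp\Bigl(\sum_j\beta_j|z_j|^2\Bigr),
\end{equation}
so these series are entire and norm convergence implies locally uniform
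convergence. Integration in polar coordinates shows that the inner product is
that of $L^2(\sigma_\beta)$, where $\sigma_\beta$ is the measure on $\CC^n$
with density $\prod_j\pi^{-1}\beta_je^{-\beta_j|z_j|^2}$. Put
$\LP_\beta(\KK)=\LP_n(\KK)\cap\FF_\beta$. Products, inverses and inequalities
of vectors are taken coordinatewise, and $\beta\oplus\gamma$ denotes
concatenation.

\begin{theorem}[Br\"and\'en {\cite[Theorem~3.1]{Br}}]\label{main}
A linear operator $T:\CC[z_1,\ldots,z_n]\to\CC[[z_1,\ldots,z_m]]$ of rank at
least two is a Laguerre--P\'olya preserver if and only if there are
$\beta\in\RR_+^m$ and $\gamma\in\RR_+^n$ with
$G_T(z,-w)\in\LP_{\beta\oplus\gamma}(\CC)$.

For any such $\beta$ and $\gamma$, and any $\alpha\in\RR_+^n$ with
$\alpha\le\gamma^{-1}$, the following hold, regardless of the rank.
\begin{enumerate}
\item $T$ has a bounded extension $\FF_\alpha\to\FF_\beta$, which satisfies
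\begin{align}
\|T(f)\|_\beta&\le\|G_T(z,\alpha w)\|_{\beta\oplus\alpha}\,\|f\|_\alpha,
\label{bound}\\
T(f)(z)&=\int_{\CC^n}f(w)\,G_T(z,\alpha\overline w)\,d\sigma_\alpha(w).
\label{integral}
\end{align}
\item This extension maps $\LP_\alpha(\CC)$ into $\LP_\beta(\CC)$.
\end{enumerate}
\end{theorem}

For real operators the symbol may occur with either sign.

\begin{theorem}[Br\"and\'en {\cite[Theorem~3.2]{Br}}]\label{mainR}
A linear operator $T:\RR[z_1,\ldots,z_n]\to\RR[[z_1,\ldots,z_m]]$ of rank at
least three is a Laguerre--P\'olya preserver if and only if one of $G_T(z,w)$
and $G_T(z,-w)$ lies in $\LP_{\beta\oplus\gamma}(\RR)$ for some $\beta$ and
$\gamma$. In that case, for every $\alpha\le\gamma^{-1}$, the complexification
of $T$ satisfies Theorem~\ref{main}\,(1) and maps $\LP_\alpha(\RR)$ into
$\LP_\beta(\RR)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{coef}, every function in a Laguerre--P\'olya class lies in a
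Bargmann--Fock space: take all weights larger than $B$. So the first assertion
follows from Theorem~\ref{symbol}.

(1) Put $M=\|G_T(z,\alpha w)\|_{\beta\oplus\alpha}$. By the definition of the
norms,
\begin{equation}\label{HS}
M^2=\sum_\eta\frac{\alpha^\eta}{\eta!}\|T(z^\eta)\|_\beta^2
\le\sum_\eta\frac{\gamma^{-\eta}}{\eta!}\|T(z^\eta)\|_\beta^2
=\|G_T\|_{\beta\oplus\gamma}^2<\infty .
\end{equation}
For $f=\sum a_\eta z^\eta\in\FF_\alpha$, the Cauchy--Schwarz inequality gives
$\sum|a_\eta|\,\|T(z^\eta)\|_\beta\le M\|f\|_\alpha$. Hence
$T(f)=\sum a_\eta T(z^\eta)$ defines an extension satisfying \eqref{bound}.
For fixed $z$, the function $K(w)=\overline{G_T(z,\alpha\overline w)}$ has
$\|K\|_\alpha^2=\sum\alpha^\eta|T(z^\eta)(z)|^2/\eta!$, which is finite by
\eqref{point} and \eqref{HS}. Its inner product with $f$ is
$\langle f,K\rangle_\alpha=\sum a_\eta T(z^\eta)(z)$, and this is
\eqref{integral}.

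(2) Let $f\in\LP_\alpha(\CC)$. By dominated convergence $J_kf\to f$ in
$\FF_\alpha$. Hence $T(J_kf)\to T(f)$ in $\FF_\beta$, and so locally uniformly.
Each $T(J_kf)$ is in $\LP_m(\CC)$ by Lemma~\ref{contract}, and therefore so is
$T(f)$.
\end{proof}

\begin{remark}
The converse to (1) proved in \cite{Br} is also visible in \eqref{HS}. If
$T:\FF_\alpha\to\FF_\beta$ is bounded with norm $C$, then
$\|G_T\|_{\beta\oplus\gamma}^2\le C^2\sum_\eta(\alpha\gamma)^{-\eta}$, which is
finite when $\alpha_j\gamma_j>1$ for all $j$.
\end{remark}

In the real case we use a connectedness argument, as in the proof of the
multivariate Hermite--Kakeya--Obreschkoff theorem in \cite{BB}, but we apply it
directly to $G_k$. Write $p^*(z)=\overline{p(\overline z)}$. If $p$ is stable
and $x+iy\in H^n$, then $t\mapsto p(x+ty)$ is stable, and factoring it shows
that $|p(x-iy)|\le|p(x+iy)|$. Thus $\Re(1+p^*/p)\ge0$ on $H^n$, and $(*)$ gives
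the familiar fact that
\begin{equation}\label{HB}
p+p^*\text{ is stable or zero whenever $p$ is stable.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{mainR}]
Extend $T$ complex linearly. The proof of (1) used only that
$G_T\in\FF_{\beta\oplus\gamma}$, so it covers both signs. If
$G_T(z,-w)\in\LP_{\beta\oplus\gamma}(\RR)$, then $T$ maps $\LP_\alpha(\RR)$ into
$\LP_\beta(\RR)$ by (2), and in particular $T$ is a preserver. For the other
sign, apply (2) to $T\circ R$, where $Rf(z)=f(-z)$. Its symbol is $G_T(z,-w)$,
and $R$ maps $\LP_\alpha(\RR)$ onto itself because $p^*(-z)$ is stable whenever
$p$ is.

Conversely, let $T$ be a preserver. As the rank is at least three, there is a
real polynomial $q$ such that $T(q)$ is nonzero but vanishes at
$(i,\ldots,i)$. Choose $k$, $S$, $P_w$ and $G_k$ as in the proof of
Theorem~\ref{symbol}. Now $S$ sends real stable polynomials to stable
polynomials or zero, while $S(q)$ is neither. We claim that
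\[
|G_k(z,w)|\ne|G_k(z,\overline w)|\quad\text{for all }(z,w)\in H^{m+n}.
\]
If equality holds at some $(z,w)$, then there is $\lambda\ne0$ with
$\lambda G_k(z,w)+\overline\lambda G_k(z,\overline w)=0$. Put
$Q=\lambda P_w+\overline\lambda P_{\overline w}$. By \eqref{HB}, applied to
$\lambda P_w+\epsilon q$, the real polynomial $Q+2\epsilon q$ is stable or zero
for all small $\epsilon\ge0$. In particular $S(Q)$ is stable or zero. It
vanishes at $z$, so it is zero. But then
$S(q)=(2\epsilon)^{-1}S(Q+2\epsilon q)$ is stable or zero, a contradiction.

Since $H^{m+n}$ is connected, one of the two moduli is strictly larger than the
other throughout, and hence never vanishes. As $w\mapsto-\overline w$ maps
$H^n$ onto itself, this means that $G_k(z,w)$ or $G_k(z,-w)$ is stable. One of
these alternatives occurs for infinitely many $k$, and Lemma~\ref{growth} then
places $G_T(z,-w)$ or $G_T(z,w)$ in some $\LP_{\beta\oplus\gamma}(\RR)$.
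\end{proof}

\section{Lee--Yang preservers}

The form of Theorem~\ref{main} used in statistical mechanics
\cite[Section~4]{Br} is obtained by a rotation. Let $\LY_n$ be the class of
entire functions $f$ for which $Uf(z)=f(-iz)$ lies in $\LP_n(\CC)$. These are
the locally uniform limits of polynomials that do not vanish when all variables
have positive real part.

\begin{corollary}
A linear operator $T:\CC[z_1,\ldots,z_n]\to\CC[[z_1,\ldots,z_m]]$ of rank at
least two sends the polynomials in $\LY_n$ into $\LY_m$ if and only if
$G_T\in\LY_{m+n}\cap\FF_{\beta\oplus\gamma}$ for some $\beta$ and $\gamma$. In
that case, for every $\alpha\le\gamma^{-1}$, it satisfies
Theorem~\ref{main}\,(1) and maps $\LY_n\cap\FF_\alpha$ into
$\LY_m\cap\FF_\beta$.
\end{corollary}

\begin{proof}
The map $U$ is unitary on every Bargmann--Fock space, and
$G_{UTU^{-1}}(z,-w)=G_T(-iz,-iw)$. Apply Theorem~\ref{main} to $UTU^{-1}$.
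\end{proof}

\end{document}
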